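\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Critical NLS with partial off-axis variations]{Large data global well-posedness for critical nonlinear Schr\"odinger equations with partial off-axis variations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Schr\"odinger equation with partial off-axis variation of the group velocity, due to Dumas, Lannes and Szeftel, at the critical power. Antonelli, Arbunich and Sparber obtained global solutions for small data in the scale-invariant space $L^2_xH^1_y$. We prove global well-posedness in this space for all data below the ground state mass in the focusing case, and for all data in the defocusing case. We also show that a solution which blows up must concentrate at least the ground state mass. No symmetry, decay or additional regularity is assumed. The results cover both critical off-axis models in three dimensions, including the cubic one, and the critical cubic model in four dimensions. The proof uses no Morawetz estimate. It rests on the almost conservation, over exponentially long times, of an energy truncated in the temporal frequency.
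\end{abstract}

\subjclass[2020]{35Q55, 35Q60, 35A01}
\keywords{Nonlinear Schr\"odinger equation, partial off-axis variation, critical well-posedness, ground state, mass concentration}
\maketitle

\section{Introduction}\label{sec:intro}

The focusing {\it nonlinear Schr\"odinger equation} (NLS)
\begin{equation}\label{NLScan}
i\partial_tu+\Delta u+|u|^{2\sigma}u=0,\qquad t\in\R,\ {\bf x}\in\R^d,
\end{equation}
describes the self-focusing of intense laser beams. At the $L^2$-critical power $\sigma=2/d$, Weinstein \cite{We} showed that $H^1$ solutions whose mass is below that of the ground state are global. The same statement for data in $L^2$, whose energy may be infinite, lies much deeper. After work on radial data, see e.g.\ \cite{KTV}, it was proved by Dodson \cite{Do3}, who also treated the defocusing equation \cite{Do1,Do2}.

Dumas, Lannes and Szeftel \cite{DLS} derived from Maxwell's equations a variant of \eqref{NLScan} which accounts for an {\it off-axis variation of the group velocity}. Writing ${\bf x}=(x,y)\in\R^{d-k}\times\R^k$ and $P_\eps=1-\eps^2\Delta_y$ with $\eps>0$, we study it in the form
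\begin{equation}\label{NLS}
\left\{\begin{array}{l}
iP_\eps\partial_tu+\Delta_xu+\alpha\Delta_yu+\mu|u|^{2\sigma}u=0,\\
u(0,{\bf x})=u_0({\bf x}).
\end{array}\right.
\end{equation}
Here $\mu=1$ is the focusing and $\mu=-1$ the defocusing case. The standard value of $\alpha$ is $1$. We allow any $\alpha\in\R$, which includes normal group velocity dispersion. The {\it mass}
\[
M(u)=\int_{\R^d}\big(|u|^2+\eps^2|\nabla_yu|^2\big)\,d{\bf x}
\]
is conserved, and $M^{1/2}$ will be our norm on $\HH=L^2(\R^{d-k}_x;H^1(\R^k_y))$.

Open Problem 4 of \cite{DLS} asks for the local and global theory of the cubic equation when $0<k<d$. Antonelli, Arbunich and Sparber \cite{AAS} proved that, for $\alpha=1$ and $k\le2$, the problem \eqref{NLS} is globally well-posed in $\HH$ if $\sigma<2/(d-k)$. At the {\it critical power} $\sigma=2/(d-k)$ they constructed local solutions, and global ones for small data. Later work concerns self-steepening and numerical simulations in two dimensions \cite{AKS}, and the stability of standing waves \cite{AA}. To our knowledge, the critical equation has no global theory for large data in $\HH$. This affects a model of direct physical interest, since the cubic equation with $d=3$ and $k=1$ is critical.

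We develop such a theory in all critical cases with $k\in\{1,2\}$, $d\ge3$ and a polynomial nonlinearity, that is, for
\begin{equation}\label{cases}
(d,k,\sigma)\in\{(3,1,1),\ (3,2,2),\ (4,2,1)\}.
\end{equation}
In the last two cases the power is also $H^1(\R^d)$-critical. Let $Q\in H^1(\R^3)$ be the positive radial solution of $\Delta Q-Q+Q^3=0$. Let $W$ be the Aubin--Talenti solution of $\Delta W+W^{\frac{d+2}{d-2}}=0$ on $\R^d$. We define the {\it ground state mass} by
\[
M_*=2\eps\|Q\|_{L^2}^2\quad\text{if }k=1,\qquad\quad
M_*=\eps^2\|\nabla_yW\|_{L^2}^2\quad\text{if }k=2.
\]
Our main result is the following.

\begin{theorem}[Global well-posedness; critical case]\label{thm:gwp}
Assume \eqref{cases} and let $u_0\in\HH$. If $\mu=1$, assume also that $M(u_0)<M_*$. Then \eqref{NLS} has a unique global solution
\[
u\in C(\R;\HH)\cap L^{2\sigma+2}_{\rm loc}(\R;L^{2\sigma+2}(\R^d)).
\]
It conserves the mass and, on bounded time intervals, depends continuously on $u_0$. Moreover, for every $\vartheta>0$,
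\begin{equation}\label{growth}
\int_{-T}^T\|u(t)\|_{L^{2\sigma+2}}^{2\sigma+2}\,dt=O(T^{1+\vartheta})\qquad\text{as }T\to\infty.
\end{equation}
\end{theorem}

The number $M_*$ is the exact counterpart of Weinstein's threshold: it gives the best constant in Lemma \ref{lem:GN} below. For $k=\alpha=\mu=1$, it is also the infimum of the masses of the standing waves
\[
e^{i\omega t}\omega^{1/2}Q\big(\omega^{1/2}x,(\omega^{-1}+\eps^2)^{-1/2}y\big),\qquad\omega>0.
\]
This infimum is approached as $\omega\to\infty$, when the waves shrink onto the line $x=0$.

For data of arbitrary size, we show that $M_*$ is the least amount of mass which a collapse must involve. Set
\[
M(f;R)=\sup_{x_0\in\R^{d-k}}\int_{|x-x_0|<R}\int_{\R^k}\big(|f|^2+\eps^2|\nabla_yf|^2\big)\,dy\,dx .
\]

\begin{theorem}[Mass concentration]\label{thm:conc}
Assume \eqref{cases} and $\mu=1$. Suppose that the solution with datum $u_0\in\HH$ has a finite maximal time of existence $T_{\max}$. If $R(t)/\sqrt{T_{\max}-t}\to\infty$ as $t\uparrow T_{\max}$, then
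\[
\limsup_{t\uparrow T_{\max}}M(u(t);R(t))\ge M_* .
\]
\end{theorem}

For \eqref{NLScan}, results of this kind go back to Merle and Tsutsumi \cite{MT} in $H^1$ and to Bourgain \cite{Bo} in $L^2$. We do not prove scattering, and we do not construct blow-up solutions above $M_*$. Our method needs an endpoint Strichartz estimate and an analytic nonlinearity, so it covers neither $d=2$ nor noninteger $\sigma$.

The closest earlier results are Dodson's theorems and Wang's recent direct proof of the two-dimensional defocusing case \cite{Wa}. They rely on interaction Morawetz or bilinear virial identities, whose positivity comes from the fact that the mass current equals the momentum density. For \eqref{NLS} these quantities are $\im(\bar u\nabla_xu)$ and $\im(\overline{P_\eps u}\,\nabla_xu)$, and the second is not even controlled by the $H^1$ norm. There is no Galilean invariance, and waves of high spatial frequency can be arbitrarily slow.

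We therefore use only the conservation of mass and energy. The general framework is the method of almost conservation laws \cite{CKSTT}, combined with long-time Strichartz estimates in the spirit of \cite{Do1}; see \cite{Do4,Wa} for related combinations. Three observations allow us to reach the critical space without a monotonicity formula.

First, we truncate the {\it temporal} frequency, at a level $\Omega$. At high temporal frequencies the linear flow disperses in all $d$ directions, and not only in the $d-k$ directions used in \cite{AAS}. This yields an endpoint Strichartz estimate with a gain.

Second, as long as its energy is small, the truncated solution is the sum of a function which is analytic in time and a remainder which is square integrable in time. It follows that the truncated energy is almost conserved up to times $e^{c\Omega}$. This is reminiscent of exponentially accurate averaging for analytic ordinary differential equations \cite{Ne}.

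Third, by scaling, such a time span suffices provided that the mass of $u_0$ near the temporal frequency $2^j$ is $o(1/j)$ along a subsequence. Since the harmonic series diverges, every $u_0\in\HH$ has this property.

Section \ref{sec:not} fixes the notation and recalls the local theory. The linear estimates are derived in Section \ref{sec:SE}, and the exponential time bound in Section \ref{sec:CP}. Both theorems are proved in Section \ref{sec:glob}.

\section{Basic notations and preliminary facts}\label{sec:not}

Replacing $u$ by $\eps^{1/\sigma}u(\eps^2t,\eps{\bf x})$ divides both $M$ and $M_*$ by $\eps^k$ and reduces us to $\eps=1$. We write $P=P_1$, $F(u)=|u|^{2\sigma}u$, $n=d-k$, and
\[
p=2\sigma+1,\qquad r=\frac{2d}{d-2},\qquad \gamma=\frac k{2d},\qquad
\nu=\frac1p\Big(\frac12-\gamma\Big),\qquad \frac1\rho=\frac12+\gamma .
\]
A prime denotes the conjugate exponent. The values are as follows.
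\[
\begin{array}{c|ccccccc}
(d,k)&p&r&pr'&\sigma d&\gamma&\nu&\rho\\ \hline
(3,1)&3&6&18/5&3&1/6&1/9&3/2\\
(3,2)&5&6&6&6&1/3&1/30&6/5\\
(4,2)&3&4&4&4&1/4&1/12&4/3
\end{array}
\]
In particular, the $H^1$ norm of $f$ controls $F(f)$ in $L^{r'}$ and $|f|^{2\sigma}$ in $L^{d/2}$. Norms $L^c_tY$ are taken over $t\in\R$ unless an interval is indicated, and $L^{c_1,c_2}$ are the Lorentz spaces on $\R^d$. We have $L^{r,2}\subset L^r$ and $L^{r'}\subset L^{r',2}$. Since $d\le4$, H\"older's inequality gives
\begin{equation}\label{holder}
\|Vg\|_{L^{r',2}}\lesssim\min\big\{\|V\|_{L^{d/2,\infty}}\|g\|_{L^{r,2}},\ \|V\|_{L^{d/2}}\|g\|_{L^{r,\infty}}\big\}.
\end{equation}
Sobolev's inequality, optimized over dilations in $y$, reads
\begin{equation}\label{sob}
\|f\|_{L^r}\lesssim\|\nabla_xf\|_{L^2}^{1-2\gamma}\|\nabla_yf\|_{L^2}^{2\gamma}.
\end{equation}

\subsection{Local theory}
Let $(\xi,\eta)$ be dual to $(x,y)$ and put
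\[
m=1+|\eta|^2,\qquad h=\frac{|\xi|^2+\alpha|\eta|^2}{m},\qquad h_0=\frac{|\xi|^2}m,
\]
so that $|h-h_0|\le|\alpha|$. Let $A$ be the multiplier with symbol $h$, and
\[
S(t)=e^{-itA},\qquad Gf(t)=i\int_{-\infty}^tS(t-t')P^{-1}f(t')\,dt'.
\]
A solution on $I=[0,T]$ is a function $u\in C(I;\HH)\cap L^{p+1}(I\times\R^d)$ with $u=Su_0+\mu G(\one_IF(u))$ on $I$. Set $\St=L^\infty_t\HH\cap L^{p+1}_{t,{\bf x}}$. The Strichartz estimates of \cite[Proposition 3.4]{AAS} for the pair $(p+1,p+1)$, their duals, and the embedding $H^{2/(n+2)}(\R^k)\subset L^{p+1}(\R^k)$ give
\begin{equation}\label{str}
\|Su_0+Gf\|_{\St}\lesssim\|u_0\|_\HH+\|f\|_{L^{(p+1)'}_{t,{\bf x}}}.
\end{equation}
The value of $\alpha$ plays no role here, since changing it multiplies $S(t)$ by an isometry of every Sobolev space in $y$.

The usual contraction argument, as in \cite[Section 5.1]{AAS}, now gives a unique maximal solution for each $u_0\in\HH$. It conserves the mass and depends continuously on $u_0$ on compact subintervals of its lifespan. Moreover, there is an absolute constant $\delta_0>0$ such that
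\begin{equation}\label{cont}
\|S(\cdot)u(T)\|_{L^{p+1}([0,1]\times\R^d)}\le\delta_0\quad\Longrightarrow\quad u\text{ extends to }[T,T+1].
\end{equation}
We also note that
\begin{equation}\label{rho}
\big\||v|^p\big\|_{L^\rho_tL^{r'}}\lesssim\|v\|_\St^p .
\end{equation}
For $k=2$ this is immediate. For $k=1$ it follows from $L^4_{t,{\bf x}}\cap L^\infty_tL^2\subset L^{9/2}_tL^{18/5}$.

\subsection{Temporal frequencies}
Let $D=i\partial_t$, so that $De^{-it\tau}=\tau e^{-it\tau}$ and $DS=AS$. The word {\it spectrum} always refers to the variable $\tau$. Fix an even $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Put $\psi(\tau)=\varphi(\tau)-\varphi(2\tau)$ and $\psi^\pm=\one_{\pm\tau>0}\psi$, and define
\[
\Pi_{\le\lambda}=\varphi(D/\lambda),\quad \Pi_{>\lambda}=1-\Pi_{\le\lambda},\quad
\Pi_\lambda=\psi(D/\lambda),\quad \Pi^\pm_\lambda=\psi^\pm(D/\lambda).
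\]
In sums, $\lambda$ runs over $2,4,8,\dots$. These operators are convolutions in time. For any Banach space $Y$ they are uniformly bounded on $L^c_tY$ and obey Bernstein's inequalities.

If $J$ is an interval and $g\in L^\infty_tY$, the decay of the kernel shows that the norm of $[\Pi_{\le\lambda},\one_J]g(t)$ is at most $C\langle\lambda\operatorname{dist}(t,\partial J)\rangle^{-2}\|g\|_{L^\infty_tY}$. Hence
\begin{equation}\label{comm}
\big\|[\Pi_{\le\lambda},\one_J]g\big\|_{L^c_tY}\lesssim\lambda^{-1/c}\|g\|_{L^\infty_tY},\qquad1\le c\le\infty.
\end{equation}
If $g$ has spectrum in $|\tau|\le\lambda$, this commutator equals $-\Pi_{>\lambda}(\one_Jg)$. If in addition $J$ is bounded and $\tilde g$ has spectrum in $|\tau|\ge2\lambda$, we deduce that
\begin{equation}\label{pair}
\Big|\int_J\langle g,\tilde g\rangle\,dt\Big|\lesssim\lambda^{-1/2}\|g\|_{L^\infty_tY}\|\tilde g\|_{L^2_tY'},\qquad Y\in\{L^r,L^{r'}\},
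\end{equation}
where $\langle\cdot,\cdot\rangle$ is the $L^2(\R^d)$ pairing.

\subsection{The ground state mass}
The anisotropic inequality below appears, without its constant, in \cite{AA}.

\begin{lemma}\label{lem:GN}
For $f\in H^1(\R^d)$ we have, with optimal constant,
\begin{equation}\label{GN}
\frac1{\sigma+1}\|f\|_{L^{p+1}}^{p+1}\le\Big(\frac{M(f)}{M_*}\Big)^\sigma\|\nabla_xf\|_{L^2}^2 .
\end{equation}
For each $M'<M_*$ there are $c,C>0$ such that $M(f;R)\le M'$ implies
\begin{equation}\label{GNloc}
\frac1{\sigma+1}\|f\|_{L^{p+1}}^{p+1}\le(1-c)\|\nabla_xf\|_{L^2}^2+CR^{-2}\|f\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$ we use Weinstein's sharp inequality \cite{We},
\[
\|f\|_{L^4}^4\le\frac4{3\sqrt3}\|Q\|_{L^2}^{-2}\|f\|_{L^2}\|\nabla f\|_{L^2}^3.
\]
Optimizing over dilations in $y$ gives
\[
\|f\|_{L^4}^4\le2\|Q\|_{L^2}^{-2}\|f\|_{L^2}\|\partial_yf\|_{L^2}\|\nabla_xf\|_{L^2}^2.
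\]
This implies \eqref{GN}, with equality at $Q$ because $\|\partial_yQ\|_{L^2}=\|Q\|_{L^2}$.

For $k=2$ we have $p+1=r$, and $W$ is an extremal for Sobolev's inequality \cite{Ta}. Hence it is also an extremal for \eqref{sob}. Since $\|W\|_{L^r}^r=\|\nabla W\|_{L^2}^2=(\sigma+1)\|\nabla_xW\|_{L^2}^2$, we obtain \eqref{GN} with $\|\nabla_yf\|_{L^2}^2$ in place of $M(f)$. Concentrating truncations of $W$ show that the constant is optimal.

For \eqref{GNloc}, take $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$. Apply \eqref{GN} to $\chi((x-x_0)/R)f$ and integrate in $x_0$. The cross term integrates to zero, so
\[
\frac{\|\chi\|_{L^{p+1}}^{p+1}}{\sigma+1}\|f\|_{L^{p+1}}^{p+1}\le\Big(\frac{M'}{M_*}\Big)^\sigma\Big(\|\chi\|_{L^2}^2\|\nabla_xf\|_{L^2}^2+R^{-2}\|\nabla\chi\|_{L^2}^2\|f\|_{L^2}^2\Big).
\]
It remains to choose $\chi$ close to the indicator function of the ball.
\end{proof}

\section{Dispersive properties at high temporal frequencies}\label{sec:SE}

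In this section $|\alpha|$ is smaller than an absolute constant, which will later be arranged by scaling. The numbers $\lambda\ge2$ and $K\ge1$ are dyadic.

\subsection{Dispersion estimate for $S(t)$}
We denote by $\beta$ any multiplier with symbol $\chi_1(h/\lambda)\chi_2(m/K^2)$, where $\chi_1,\chi_2\in C_c^\infty((1/8,8))$ are fixed. We set $\kappa=\lambda^{-k/2}K^d$.

\begin{lemma}\label{lem:disp}
The operators $\beta$ are uniformly bounded on Lebesgue and Lorentz spaces, and $|(\xi,\eta)|\sim\lambda^{1/2}K$ on their Fourier support. Moreover,
\[
\|S(t)\beta\|_{L^1\to L^\infty}\lesssim\kappa|t|^{-d/2}.
\]
\end{lemma}

\begin{proof}
Put $\xi=\lambda^{1/2}K\xi'$, $\eta=K\eta'$ and $m'=K^{-2}+|\eta'|^2$. Then
\[
h=\lambda\Phi,\qquad \Phi=\frac{|\xi'|^2+\alpha\lambda^{-1}|\eta'|^2}{m'}.
\]
In the new variables the symbols form a bounded set in $C_c^\infty$, and $m'\sim|\xi'|\sim1$ on their supports. This proves the first two claims.

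For $\alpha=0$ we have $\Phi_{\xi'\xi'}=(2/m')\,\mathrm{Id}$. The Schur complement of this block in the Hessian of $\Phi$ is
\[
|\xi'|^2\Big(-\frac{2\,\mathrm{Id}}{m'^2}+\frac{8\,\eta'\otimes\eta'}{m'^3}\Big)-\frac{m'}2\,\frac{16|\xi'|^2\,\eta'\otimes\eta'}{m'^4}=-\frac{2|\xi'|^2}{m'^2}\,\mathrm{Id}.
\]
So the Hessian is uniformly nondegenerate, and it remains so for small $\alpha$. By stationary phase, the kernel of $S(t)\beta$ is $O(\lambda^{n/2}K^d|\lambda t|^{-d/2})$.
\end{proof}

\subsection{Endpoint Strichartz estimates}
We recall the Lorentz space form of the theorem of Keel and Tao \cite[Theorem 10.1]{KT}. Let $d\ge3$, and suppose that $\|V(t)\|_{L^2\to L^2}\lesssim1$ and $\|V(t)V(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-d/2}$. Then $V$ maps $L^2$ to $L^2_tL^{r,2}$, and $f\mapsto\int_{t'<t}V(t)V(t')^*f(t')\,dt'$ maps $L^2_tL^{r',2}$ to $L^2_tL^{r,2}$.

We apply this to $V(t)=S(\kappa^{2/d}t)\tilde\beta$, where $\tilde\beta$ is of the same type as $\beta$ and $\tilde\beta\beta=\beta$. Note that $\kappa^{1/d}=\lambda^{-\gamma}K$ and that $K^2P^{-1}\beta$ is again of the same type. We obtain
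\begin{equation}\label{KT}
\begin{gathered}
\|S\beta g\|_{L^2_tL^{r,2}}\lesssim\kappa^{1/d}\|g\|_{L^2},\\
\|\beta Gf\|_{L^\infty_t\HH}+\lambda^\gamma\|\beta Gf\|_{L^2_tL^{r,2}}\lesssim\lambda^{-\gamma}\|f\|_{L^2_tL^{r',2}}.
\end{gathered}
\end{equation}
Write $G^\pm_\lambda=\Pi^\pm_\lambda G$, $G_\lambda=\Pi_\lambda G$, and
\[
\|v\|_{X_\lambda}=\|v\|_{L^\infty_t\HH}+\lambda^\gamma\|v\|_{L^2_tL^{r,2}}.
\]

\begin{proposition}\label{prop:end}
We have $\Pi^-_\lambda Su_0=0$, and
\begin{align}
\|\Pi_\lambda Su_0\|_{X_\lambda}&\lesssim\|\psi(A/\lambda)u_0\|_\HH,\label{E1}\\
\|G^\pm_\lambda f\|_{X_\lambda}&\lesssim\lambda^{\frac1c-\frac12-\gamma}\|f\|_{L^c_tL^{r',2}},\qquad1\le c\le2,\label{E2}\\
\|G^-_\lambda f\|_{L^2_t(L^{r,2}\cap L^2)}&\lesssim\lambda^{-2\gamma}\|f\|_{L^2_t(L^{r',2}+L^2)}.\label{E3}
\end{align}
\end{proposition}

\begin{proof}
We have $\Pi^\pm_\lambda S=S\psi^\pm(A/\lambda)$, and $\psi^-(A/\lambda)=0$ since $h>-1$. Let $g_K=\psi(P^{1/2}/K)g$. The Littlewood--Paley theorem in $y$ extends to Lorentz spaces by interpolation. Together with the triangle inequality in $L^{r/2,1}$ and duality, it gives
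\[
\|g\|_{L^{r,2}}^2\lesssim\sum_K\|g_K\|_{L^{r,2}}^2,\qquad\sum_K\|g_K\|_{L^{r',2}}^2\lesssim\|g\|_{L^{r',2}}^2 .
\]
Summing \eqref{KT} over $K$, we obtain \eqref{E1}. We also obtain \eqref{E2} with $c=2$ for the operator $\psi^+(A/\lambda)G$.

Write $\psi^\pm(\tau)=\int\check\psi^\pm(t)e^{it\tau}dt$. Then $G_\lambda^\pm$ is the convolution in time with the multiplier of symbol
\[
\frac im\int_0^\infty\check\psi^\pm(\lambda t-t')e^{-it'h/\lambda}\,dt'.
\]
The same integral over all of $\R$ equals $e^{-ith}\psi^\pm(h/\lambda)$, and we subtract this when $t>0$. For either sign of $t$, what remains is an integral over a half-line on which $|\lambda t-t'|=|\lambda t|+|t'|$. Estimating it directly, or after one integration by parts, we find
\begin{equation}\label{split}
G^\pm_\lambda=\psi^\pm(A/\lambda)G+Z^\pm_\lambda,
\end{equation}
where $Z_\lambda^\pm$ is the convolution in time with a multiplier whose symbol is bounded by
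\begin{equation}\label{Z}
\frac{C}{\langle\lambda t\rangle^2\,m\,\langle h/\lambda\rangle}\lesssim\frac1{\langle\lambda t\rangle^2\,(1+|\eta|^2+|\xi|^2/\lambda)}.
\end{equation}
After a dilation of $x$ by $\lambda^{1/2}$, such a multiplier gains two derivatives in $L^2$. We use $H^1\subset L^{r,2}$ and the dual embedding, and undo the dilation. The multiplier then maps $L^{r',2}+L^2$ to $L^{r,2}\cap L^2$ with norm $O(\lambda^{1-2\gamma}\langle\lambda t\rangle^{-2})$. It maps $L^{r',2}$ to $\HH$ with norm $O(\lambda^{1/2-\gamma}\langle\lambda t\rangle^{-2})$.

Young's inequality in time now gives \eqref{E3}, and \eqref{E2} for $c=2$. The case $c<2$ follows from $G^\pm_\lambda=G^\pm_\lambda\Pi_{\le2\lambda}$ and Bernstein's inequality.
\end{proof}

If $v$ has spectrum in $|\tau|\le2\lambda$, then
\begin{equation}\label{Xemb}
\|v\|_\St+\lambda^\nu\|v\|_{L^p_tL^{pr'}}\lesssim\|v\|_{X_\lambda}.
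\end{equation}
For $k=2$ this is Bernstein's inequality in time. For $k=1$, interpolation between $L^2_tL^6$ and $L^\infty_tL^2$ gives
\[
\lambda^{1/9}\|v\|_{L^3_tL^{18/5}}+\lambda^{1/8}\|v\|_{L^{8/3}_tL^4}\lesssim\|v\|_{X_\lambda},
\]
and Bernstein's inequality bounds $\|v\|_{L^4_{t,{\bf x}}}$ by the second term.

\subsection{Sources which do not decay in time}
Define
\[
q=r-\frac12,\qquad s=\frac dq-\frac dr\in(0,1),\qquad\frac1a=\frac1q+\frac2d,\qquad\frac1b=\frac1q+\frac{2\sigma}r .
\]
Then $1<a\le b<2$, and $a=b$ if $k=2$. Let $\Delta_N$, $N=1,2,4,\dots$, be the usual inhomogeneous Littlewood--Paley projections on $\R^d$, and put
\[
\|f\|_{B_c}=\sup_NN^s\|\Delta_Nf\|_{L^{c,\infty}} .
\]

\begin{lemma}\label{lem:B}
We have $B_q\subset L^{r,\infty}$, and
\begin{gather}
\|f\|_{B_q}\lesssim\|f\|_{H^1}^s\|f\|_{L^r}^{1-s},\qquad\|f\|_{B_2}\lesssim\|f\|_{H^1}^s\|f\|_{L^2}^{1-s},\label{B1}\\
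\|f_1\cdots f_p\|_{B_b}\lesssim\prod_{j\le p}\|f_j\|_{B_q},\qquad
\|f_1\cdots f_p\|_{B_a}\lesssim\|f_p\|_{B_q\cap B_2}\prod_{j<p}\|f_j\|_{B_q}.\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Since $s>0$, we have $B_c\subset L^{c,\infty}$ and $\|\Delta_{>N}f\|_{L^{c,\infty}}\lesssim N^{-s}\|f\|_{B_c}$. If $\|f\|_{B_q}=1$, then $|\Delta_{\le N}f|\le CN^{d/r}$ by Bernstein's inequality. Hence
\[
|\{|f|>2CN^{d/r}\}|\lesssim N^{-q(s+d/r)}=N^{-d}.
\]
Together with $f\in L^{q,\infty}$, this gives $B_q\subset L^{r,\infty}$. The bounds \eqref{B1} follow from H\"older's inequality, as $1/q=s/2+(1-s)/r$.

In $\Delta_N(f_1\cdots f_p)$, some factor must have frequency $\gtrsim N$. We put this factor in $L^{q,\infty}$, gaining $N^{-s}$, and the others in $L^{r,\infty}$. This proves \eqref{B2}, except for the second bound when $k=1$. In that case $1/a=1/q+1/6+1/2$. We then put $f_3$ in $L^{2,\infty}$, and $f_1,f_2$ in $L^{q,\infty}$ and $L^{6,\infty}$, in an order such that the high-frequency factor is not the one in $L^{6,\infty}$.
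\end{proof}

The next estimate is modeled on Yamazaki's inequality for the Stokes semigroup \cite{Ya}. Weak-type inhomogeneous Strichartz estimates of a similar nature appear in \cite{LS,BCL}.

\begin{proposition}\label{prop:inf}
We have
\[
\|G^+_\lambda f\|_{L^\infty_tB_q}\lesssim\lambda^{-2\gamma}\|f\|_{L^\infty_tB_a},\qquad
\|G^-_\lambda f\|_{L^\infty_t(B_q\cap B_2)}\lesssim\lambda^{-2\gamma}\|f\|_{L^\infty_tB_b}.
\]
\end{proposition}

Here, as in Proposition \ref{prop:end}, the time integrals converge absolutely when tested against functions with Fourier transform in $C_c^\infty$. The operators in the two propositions are therefore consistent.

\begin{proof}
By Sobolev's embedding, a multiplier bounded by $(1+|\xi|^2+|\eta|^2)^{-1}$ maps $L^{c_1}$ to $L^{c_2}$ if $1<c_1\le2\le c_2<\infty$ and $1/c_1-1/c_2\le2/d$. By real interpolation it maps $L^{a,\infty}$ to $L^{q,\infty}$, and $L^{b,\infty}$ to $L^{q,\infty}\cap L^2$. The dilation in $x$ costs at most $\lambda^{n/d}=\lambda^{1-2\gamma}$. In view of \eqref{Z}, the operators $Z^\pm_\lambda$ satisfy the required bounds.

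It remains to treat $\psi^+(A/\lambda)G$. By Lemma \ref{lem:disp}, each $\Delta_N$ meets only $O(1)$ values of $K$. Also $\kappa^{2/d}K^{-2}=\lambda^{-2\gamma}$. By duality, it thus suffices to prove
\begin{equation}\label{yam}
\int_0^\infty\|S(-t)\beta g\|_{L^{a',1}}\,dt\lesssim\kappa^{2/d}|E|^{1/q'}\qquad\text{whenever }|g|\le\one_E .
\end{equation}
For $\ell>0$, consider the inequality
\begin{equation}\label{tri}
\int_\ell^{2\ell}\|S(-t)\beta g\|_{L^{c_2}}\,dt\lesssim\ell\,(\kappa\ell^{-d/2})^{\frac1{c_1}-\frac1{c_2}}\|g\|_{L^{c_1}}.
\end{equation}
It holds at $(1/c_1,1/c_2)=(1,0)$ by Lemma \ref{lem:disp}, at $(1/2,1/2)$ by unitarity, and at $(1/2,1/r)$ by \eqref{KT}. By interpolation it holds in the triangle with these vertices.

The point $(1/q',1/a')$ is interior to this triangle, since $2<q<a'<qr/2$. Indeed, $(q,a')=(11/2,33/5)$ if $d=3$, and $(q,a')=(7/2,14/3)$ if $d=4$. Fix a small $\zeta>0$. The $L^{a',1}$ norm is controlled by the geometric mean of the two $L^{c_2}$ norms with $1/c_2=1/a'\pm\zeta$. Thus \eqref{tri} holds with $c_2=a'$ and $L^{a',1}$ on the left, for both choices $1/c_1=1/q'\pm\zeta$. Since $1/q'-1/a'=2/d$, we get
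\[
\int_\ell^{2\ell}\|S(-t)\beta g\|_{L^{a',1}}\,dt\lesssim\kappa^{2/d}|E|^{1/q'}\min_\pm\big(\kappa|E|\ell^{-d/2}\big)^{\pm\zeta}.
\]
Summation over $\ell\in2^{\mathbb Z}$ gives \eqref{yam}.
\end{proof}

\section{The Cauchy problem on exponentially long time intervals}\label{sec:CP}

We measure the mass of $u_0$ near the temporal frequency $\Omega$ by
\[
e(u_0,\Omega)=\int_{\R^d}\min\Big\{\frac{h_0}\Omega,\Big(\frac\Omega{h_0}\Big)^\nu\Big\}\,m|\widehat u_0|^2\,d\xi\,d\eta .
\]

\begin{proposition}\label{prop:main}
Let $M_0>0$ and $0<M_1<M_*$. There is $\delta>0$ with the following property. Let $u$ solve \eqref{NLS} on $[0,T_0]$ with $M(u_0)\le M_0$, and let $\Omega\ge1/\delta$ be dyadic. Assume that
\begin{equation}\label{hyp}
|\alpha|+\Omega\,e(u_0,\Omega)+\int_{h_0\ge\Omega/2}m|\widehat u_0|^2\,d\xi\,d\eta\le\delta,\qquad T_0\le\exp(2^{-15}\Omega).
\end{equation}
If $\mu=1$, assume also that
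\begin{equation}\label{hyp2}
M(u(t);1/\delta)\le M_1\qquad\text{for }0\le t\le T_0 .
\end{equation}
Then $u$ extends to $[0,T_0+1]$, and $\|u\|^{p+1}_{L^{p+1}([0,T_0]\times\R^d)}\le1+T_0$.
\end{proposition}

The proof occupies this section. We choose first a small $\theta>0$, and then $\delta$. Implicit constants depend only on $M_0$ and $M_1$.

\subsection{The bootstrap assumptions}
For $0\le T\le T_0$ put $I=[0,T]$, and define on the whole time axis
\[
f=\one_IF(u),\qquad U=Su_0+\mu Gf,\qquad w=\Pi_{\le\Omega}U,\qquad z=\Pi_{>\Omega}U .
\]
Thus $U=u$ on $I$, and $U$ is a free wave on each component of $\R\setminus I$. In particular $M(U(t))=M(u_0)$ for all $t$. The function $w$ solves
\begin{equation}\label{weq}
PDw+\Delta_xw+\alpha\Delta_yw+\mu\Pi_{\le\Omega}f=0 .
\end{equation}
Solving for $(1-\Delta)w\in H^{-1}$, we see that at each time
\begin{equation}\label{ell}
\|w\|_{H^1}\lesssim\|w\|_\HH+\|Dw\|_\HH+\|\Pi_{\le\Omega}f\|_{L^{r'}}.
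\end{equation}
Hence $w\in L^\infty_tH^1$. Having bounded spectrum, $w$ is smooth in time with values in $H^1$.

For dyadic $\Lambda\in[2^{-10}\Omega,\Omega]$, set
\[
Y(\Lambda)=\sum_{\lambda>\Lambda}\Big(\frac\Omega\lambda\Big)^\nu\|\Pi_\lambda U\|_{X_\lambda}.
\]
This is finite by \eqref{E1}, \eqref{E2} with $c=\rho$, and \eqref{rho}. By \eqref{Xemb}, and since $\nu\le\gamma$,
\begin{equation}\label{Yctrl}
\Omega^\gamma\|\Pi_{>\Lambda}U\|_{L^2_tL^r}+\Omega^\nu\|\Pi_{>\Lambda}U\|_{L^p_tL^{pr'}}\lesssim Y(\Lambda).
\end{equation}
For $\lambda\gtrsim\Omega$ we have $\|\psi(A/\lambda)u_0\|_\HH^2\lesssim(\lambda/\Omega)^\nu e(u_0,\Omega)$. So \eqref{hyp} implies
\begin{equation}\label{data}
\begin{gathered}
\sum_{\lambda>\Lambda}(\Omega/\lambda)^\nu\|\psi(A/\lambda)u_0\|_\HH\lesssim\Omega^{-1/2},\\
\|\nabla_x\varphi(A/\Omega)u_0\|_{L^2}+\|(1-\varphi(A/\Omega))u_0\|_\HH\lesssim\delta^{1/2}.
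\end{gathered}
\end{equation}

Our bootstrap assumptions are
\begin{equation}\label{boot}
\|\nabla_xw\|_{L^\infty_tL^2}\le\theta,\qquad\|z\|_\St\le\theta,\qquad Y(\Omega)\le\Omega^{-1/3}.
\end{equation}
They hold for $T=0$, by \eqref{data}. The map $T\mapsto f$ is continuous into $L^{(p+1)'}_{t,{\bf x}}\cap L^\rho_tL^{r'}$. By \eqref{str}, \eqref{E2} and \eqref{ell}, applied to differences, the three quantities in \eqref{boot} are continuous in $T$. We shall assume \eqref{boot} and improve each bound.

Under \eqref{boot} we have $\|w\|_{L^\infty_tH^1}\lesssim1$. Splitting according to whether $|z|\le|w|$, we write
\begin{equation}\label{F12}
F(U)-F(w)=F_1+F_2,\qquad|F_1|\lesssim|w|^{2\sigma}|z|,\qquad|F_2|\lesssim|z|^p .
\end{equation}
By \eqref{Yctrl}, Bernstein's inequality, and the bounds $\gamma\ge1/6$ and $p\ge3$,
\begin{equation}\label{F1}
\|F_1\|_{L^2_tL^{r'}}\lesssim\Omega^{-1/2},\qquad
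\|\Pi_{\le\Omega}f\|_{L^\infty_tL^{r'}}\lesssim1+\Omega\|z\|^p_{L^p_tL^{pr'}}\lesssim1 .
\end{equation}

\subsection{Approximation by analytic functions}
The following lemma is the heart of the proof, and the only place where the length of $I$ matters. The trivial bound for its left-hand side is $T^{1/2}$.

\begin{lemma}\label{lem:an}
Assume \eqref{boot}, and let $\Lambda_0=2^{-15}\Omega$. Then
\[
\|\Pi_{>\Lambda_0}w\|_{L^2(I;L^{r,\infty})}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Step 1 (Regularity in time): Apply $\Pi_\lambda^\pm$ to \eqref{weq} and pair the result with $D\Pi^\pm_\lambda w$. By \eqref{F1},
\[
\|D\Pi^\pm_\lambda w\|_{L^\infty_t\HH}^2\lesssim\|D\Pi^\pm_\lambda w\|_{L^\infty_tH^1}\lesssim\lambda .
\]
In the same way $\|Dw\|^2_{L^\infty_t\HH}\lesssim\Omega$. Bernstein's inequality and \eqref{sob} give
\begin{equation}\label{treg}
\begin{gathered}
\|\Pi_\lambda^\pm w\|_{L^\infty_t\HH}\lesssim\lambda^{-1/2},\qquad
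\|\Pi_\lambda^\pm w\|_{L^\infty_tL^r}\lesssim\theta^{1-2\gamma}\lambda^{-\gamma},\\
\|\partial_tw\|_{L^\infty_tL^r}\lesssim\Omega^{1-\gamma}.
\end{gathered}
\end{equation}
Decompose $w=w^0+w^++w^-$, where $w^0=\Pi_{\le1}w$ and $w^\pm=\sum_\lambda\Pi_\lambda^\pm w$. Put $\theta_1=\theta^{(1-2\gamma)(1-s)}$. By \eqref{B1}, \eqref{sob} and summation in $\lambda$,
\begin{equation}\label{wB}
\|w^\iota\|_{L^\infty_tB_q}\lesssim\theta_1,\qquad\|w^\iota\|_{L^\infty_tB_2}\lesssim1,\qquad\iota\in\{0,+,-\}.
\end{equation}

Step 2 (Equations for $w^\pm$): Let $\GG^\pm=\mu\Pi_{\le\Omega}\sum_\lambda G_\lambda^\pm$, a finite sum. Then
\[
w^\pm=\GG^\pm F(w)+\varrho^\pm,\qquad\varrho^\pm=\Pi_{\le\Omega}\sum_\lambda\Pi^\pm_\lambda Su_0+\GG^\pm(f-F(w)).
\]
Here $f-F(w)=F_1+F_2-\one_{\R\setminus I}F(U)$. The last two terms are $O(1)$ in $L^\rho_tL^{r'}$, by \eqref{rho}, \eqref{boot} and \eqref{str}. Therefore
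\[
\|\Pi_{\le2\lambda}(f-F(w))\|_{L^2_tL^{r'}}\lesssim\lambda^\gamma,
\]
and Proposition \ref{prop:end} yields
\begin{equation}\label{rem}
\|\varrho^+\|_{L^2_tL^{r,2}}+\|\varrho^-\|_{L^2_t(L^{r,2}\cap L^2)}\lesssim\sum_\lambda\lambda^{-\gamma}\lesssim1 .
\end{equation}

Step 3 (An analytic iteration): We now iterate these equations without the terms $\varrho^\pm$. Write $\FF(v,\tilde v)=v^{\sigma+1}\overline{\tilde v}^{\,\sigma}$. Starting from $v_0^\pm=0$, define
\begin{gather*}
v_j=w^0+v_j^++v_j^-,\qquad\tilde v_j=w^0+w^++v_j^-,\\
v_{j+1}^+=\GG^+\FF(v_j,\tilde v_j),\qquad v_{j+1}^-=\GG^-\FF(v_j,v_j).
\end{gather*}
We keep the true function $w^+$ in $\tilde v_j$ because \eqref{B2} requires one factor in $B_2$, and no such bound is available for $v_j^+$.

The spectrum of $v_j^\pm$ lies in $1\le\pm\tau\le2\Omega$. All the functions involved are thus entire in $t$, and $e^{\pm D}g(t)=g(t\pm i)$. In particular,
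\[
e^{\pm D}\FF(v,\tilde v)=\FF(e^{\pm D}v,e^{\mp D}\tilde v).
\]
On functions with spectrum in $\pm\tau\ge-2$, the operator $e^{\mp D}$ is the convolution with a fixed Schwartz function. It is therefore bounded there, independently of $\Omega$.

We claim that for all $j$,
\begin{equation}\label{anb}
\|e^Dv_j^+\|_{L^\infty_tB_q}+\|e^{-D}v_j^-\|_{L^\infty_t(B_q\cap B_2)}\le\theta_1 .
\end{equation}
Assume this for some $j$. By \eqref{wB} and the preceding remark, the functions $v_j$, $\tilde v_j$ and $e^{\pm D}v_j$ are $O(\theta_1)$ in $L^\infty_tB_q$. Since $w^0+w^+$ has spectrum in $\tau\ge-2$, the function $e^{-D}\tilde v_j$ is $O(1)$ in $L^\infty_t(B_q\cap B_2)$. The operators $\GG^\pm$ commute with $e^{\pm D}$. Hence Proposition \ref{prop:inf} and \eqref{B2} bound the left-hand side of \eqref{anb}, for the index $j+1$, by
\[
C\|\FF(e^Dv_j,e^{-D}\tilde v_j)\|_{L^\infty_tB_a}+C\|\FF(e^{-D}v_j,e^Dv_j)\|_{L^\infty_tB_b}\lesssim\theta_1^2 .
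\]
This proves the claim if $\theta$ is small.

Step 4 (Comparison with $w$): Let
\[
d_j=\|w^+-v_j^+\|_{L^2_tL^{r,2}}+\|w^--v_j^-\|_{L^2_t(L^{r,2}\cap L^2)} .
\]
The number $d_0$ is finite by Proposition \ref{prop:end}, since $f\in L^\rho_tL^{r'}$. As $w-\tilde v_j=w^--v_j^-$, we have
\begin{align*}
|F(w)-\FF(v_j,\tilde v_j)|&\lesssim(|w|+|v_j|)^\sigma|w|^\sigma|w-v_j|\\
&\qquad+|v_j|^{\sigma+1}(|w|+|\tilde v_j|)^{\sigma-1}|w^--v_j^-|,\\
|F(w)-\FF(v_j,v_j)|&\lesssim(|w|+|v_j|)^{2\sigma}|w-v_j| .
\end{align*}
Recall that $w,v_j,\tilde v_j$ are $O(\theta_1)$ in $L^\infty_tL^{r,\infty}$. If $k=2$, then $2\sigma/r=2/d$, and both differences are $O(\theta_1d_j)$ in $L^2_tL^{r',2}$ by \eqref{holder}. If $k=1$, the first difference satisfies the same bound: we put the factor $|w|$, respectively $|w^--v_j^-|$, in $L^2$. The second difference is then $O(\theta_1d_j)$ in $L^2_tL^2$.

In all cases, Proposition \ref{prop:end} and \eqref{rem} give $d_{j+1}\le C+C\theta_1d_j$. If $\theta$ is small, we can therefore fix $j$ so large that $\|w-v_j\|_{L^2_tL^{r,2}}\lesssim d_j\lesssim1$.

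Finally, the kernel of $\Pi^\pm_\lambda e^{\mp D}$ has $L^1$ norm $O(\lambda^2e^{-\lambda/2})$. By \eqref{anb},
\[
\|\Pi_{>\Lambda_0}v_j\|_{L^2(I;L^{r,\infty})}\lesssim T^{1/2}\sum_{\lambda\ge2\Lambda_0}\lambda^2e^{-\lambda/2}\lesssim T^{1/2}e^{-\Lambda_0/2}\le1 .
\]
The lemma follows.
\end{proof}

\subsection{The high frequencies}

\begin{lemma}\label{lem:high}
Assume \eqref{boot}. Then $Y(\Omega/32)\lesssim\Omega^{-1/2}$ and $\|z\|_\St\lesssim\delta^{1/2}$.
\end{lemma}

\begin{proof}
Let $\Lambda\in\{2^{-10}\Omega,2^{-5}\Omega\}$ and $v=\Pi_{\le\Lambda/32}w$. By \eqref{F12},
\[
f-\one_IF_2=\one_IF(v)+\one_I(F(w)-F(v))+\one_IF_1 .
\]
Since $p\le5$, the spectrum of $F(v)$ lies in $|\tau|\le\Lambda/2$. For $\lambda>\Lambda$ we have $G_\lambda=G_\lambda\Pi_{>\Lambda/2}$. We apply \eqref{E2} with $c=2$, and estimate the three terms by \eqref{comm}, \eqref{holder} and \eqref{F1}, respectively. This gives
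\begin{equation}\label{h1}
\|G_\lambda(f-\one_IF_2)\|_{X_\lambda}\lesssim\lambda^{-\gamma}\big(\Omega^{-1/2}+\|\Pi_{>\Lambda/32}w\|_{L^2(I;L^{r,\infty})}\big).
\end{equation}
For the remaining term we use \eqref{E2} with $c=1$ and with $c=\rho$. By \eqref{Yctrl} and \eqref{rho},
\[
\|G_\lambda(\one_IF_2)\|_{X_\lambda}\lesssim\min\big\{(\lambda/\Omega)^\nu Y(\Omega),\theta\big\}^p .
\]
After multiplication by $(\Omega/\lambda)^\nu$, these bounds sum to $O(\theta^{p-1}Y(\Omega))$. Since $Y(\Omega)\le Y(\Lambda)<\infty$, this contribution can be absorbed. With \eqref{E1} and \eqref{data}, we obtain
\[
Y(\Lambda)\lesssim\Omega^{-1/2}+\Omega^{-\gamma}\|\Pi_{>\Lambda/32}w\|_{L^2(I;L^{r,\infty})}.
\]
For $\Lambda=2^{-10}\Omega$, Lemma \ref{lem:an} gives $Y(\Lambda)\lesssim\Omega^{-\gamma}$. By \eqref{Yctrl}, it follows that $\|\Pi_{>2^{-10}\Omega}w\|_{L^2_tL^r}\lesssim\Omega^{-2\gamma}$. Taking now $\Lambda=\Omega/32$, we find
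\[
Y(\Omega/32)\lesssim\Omega^{-1/2}+\Omega^{-3\gamma}\lesssim\Omega^{-1/2}.
\]

For the second claim, write
\[
z=S(1-\varphi(A/\Omega))u_0+\mu\Pi_{>\Omega}G(\one_IF_2)+\mu\sum_{\lambda>\Omega}G_\lambda(f-\one_IF_2).
\]
We use \eqref{str} and \eqref{data} for the first two terms. For the third we use \eqref{Xemb} and \eqref{h1} with $\Lambda=\Omega/32$. Thus $\|z\|_\St\lesssim\delta^{1/2}+\theta^{p-1}\|z\|_\St+\Omega^{-1/2}$, and the claim follows.
\end{proof}

\subsection{Almost conservation of the energy}
Let $\mathcal K(g)=\|\nabla_xg\|_{L^2}^2+\alpha\|\nabla_yg\|_{L^2}^2$.

\begin{lemma}\label{lem:en}
Assume \eqref{boot}. Let $t_1\in\R$, and let $t_*$ be the point of $I$ closest to $t_1$. Then
\[
\mathcal K(w(t_1))=\mathcal K(\varphi(A/\Omega)u_0)+\frac\mu{\sigma+1}\Big(\|w(t_*)\|_{L^{p+1}}^{p+1}-\|w(0)\|_{L^{p+1}}^{p+1}\Big)+O(\Omega^{-\gamma}).
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{\le\Omega}$ and $J=(-\infty,t_1)$. Both $f$ and $Gf$ vanish for $t<0$. So \eqref{ell}, applied to $\mu\Pi Gf$, shows that $w(t)-S(t)\varphi(A/\Omega)u_0\to0$ in $H^1$ as $t\to-\infty$. Pairing \eqref{weq} with $\partial_tw$ and integrating over $J$, we get
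\[
\mathcal K(w(t_1))-\mathcal K(\varphi(A/\Omega)u_0)=2\mu\,\re\int_I\langle F(U),g\rangle\,dt,\qquad g=\Pi(\one_J\partial_tw).
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
\int_I\langle F(U),g\rangle\,dt=\int_{I\cap J}\langle F(w),\partial_tw\rangle\,dt+O(\Omega^{-\gamma}).
\end{equation}
Let $v=\Pi_{\le\Omega/32}w$ and $g_0=[\Pi,\one_J]\partial_tw$. By Lemma \ref{lem:high}, \eqref{Yctrl}, \eqref{treg} and \eqref{comm},
\begin{gather*}
\|z\|_{L^2_tL^r}+\|w-v\|_{L^2_tL^r}\lesssim\Omega^{-1/2-\gamma},\qquad
\|g\|_{L^\infty_tL^r}+\|\partial_tv\|_{L^\infty_tL^r}\lesssim\Omega^{1-\gamma},\\
\|g_0\|_{L^1_tL^r}\lesssim\Omega^{-\gamma},\qquad\|g_0\|_{L^2_tL^r}\lesssim\Omega^{1/2-\gamma}.
\end{gather*}
We expand $F(U)=F(w)+F'(v)z+\mathcal R$, where $F'$ is the real differential, and treat the three terms in reverse order.

The remainder satisfies
\[
|\mathcal R|\lesssim|z|\big(|z|+|w-v|\big)\big(|w|+|v|\big)^{p-2}+|z|^p .
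\]
The function $(|w|+|v|)^{p-2}$ is bounded in $L^\infty_tL^2$ if $d=3$, and in $L^\infty_tL^4$ if $d=4$. Hence $\|\mathcal R\|_{L^1_tL^{r'}}\lesssim\Omega^{-1-2\gamma}+\Omega^{-p/2}\lesssim\Omega^{-1}$. So $\mathcal R$ contributes $O(\Omega^{-\gamma})$ to \eqref{goal}.

The function $F'(v)z$ is $O(\Omega^{-1/2-\gamma})$ in $L^2_tL^{r'}$, and its spectrum lies in $|\tau|\ge3\Omega/4$. We pair it with
\[
g=\one_J\partial_tv+\one_J\partial_t\Pi(w-v)+g_0 .
\]
The last two terms are $O(\Omega^{1/2-\gamma})$ in $L^2_tL^r$, so they contribute $O(\Omega^{-2\gamma})$. So does the first, by \eqref{pair} with $\lambda=\Omega/3$.

Finally, since $\Pi w=w-\Pi z$, we may pair $F(w)$ with
\[
g=\one_J\partial_tw-\one_J\partial_t\Pi z+g_0 .
\]
The first term gives the main term in \eqref{goal}. The third contributes $O(\Omega^{-\gamma})$, since $F(w)$ is bounded in $L^\infty_tL^{r'}$. The function $\partial_t\Pi z$ is $O(\Omega^{1/2-\gamma})$ in $L^2_tL^r$ and has spectrum in $|\tau|\ge\Omega$. Its pairing with $F(w)-F(v)$ over $I\cap J$ is $O(\Omega^{-2\gamma})$, by H\"older's inequality. Its pairing with $F(v)$, whose spectrum lies in $|\tau|\le\Omega/3$, is $O(\Omega^{-\gamma})$ by \eqref{pair}. This proves \eqref{goal}.
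\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Assume \eqref{boot}. Lemma \ref{lem:en} with $t_1=0$, together with \eqref{hyp} and \eqref{data}, gives $\|\nabla_xw(0)\|_{L^2}^2\lesssim\delta^\gamma$. By \eqref{GN}, also $\|w(0)\|_{L^{p+1}}^{p+1}\lesssim\delta^\gamma$. Consequently,
\begin{equation}\label{fin}
\|\nabla_xw(t_1)\|_{L^2}^2\le\frac\mu{\sigma+1}\|w(t_*)\|_{L^{p+1}}^{p+1}+C\delta^\gamma\qquad\text{for all }t_1\in\R .
\end{equation}
We claim that $\|\nabla_xw\|_{L^\infty_tL^2}^2\lesssim\delta^\gamma$. This is clear if $\mu=-1$. If $\mu=1$ and $t\in I$, then \eqref{hyp2} and Lemma \ref{lem:high} give, for small $\delta$,
\[
M(w(t);1/\delta)\le\big(M_1^{1/2}+C\delta^{1/2}\big)^2\le\tfrac12(M_1+M_*).
\]
So \eqref{GNloc} and \eqref{fin} prove the claim on $I$. Outside $I$ it then follows from \eqref{fin} and \eqref{GN}.

Together with Lemma \ref{lem:high}, this strictly improves all three bounds in \eqref{boot} once $\delta$ is small enough. By continuity, the improved bounds hold for $T=T_0$. Using \eqref{GN} again, we find for every interval $J$
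\[
\|U\|_{L^{p+1}(J\times\R^d)}^{p+1}\lesssim\delta^\gamma|J|+\delta^{(p+1)/2}.
\]
The choice $J=[0,T_0]$ gives the stated bound. On $J=[T_0,T_0+1]$ we have $U(t)=S(t-T_0)u(T_0)$, so \eqref{cont} gives the extension.
\end{proof}

\section{Global existence and mass concentration}\label{sec:glob}

We return to an arbitrary $\alpha\in\R$. For $L>0$, the function
\[
u^L(t,x,y)=L^{-n/4}u(L^{-1}t,L^{-1/2}x,y)
\]
solves \eqref{NLS} with $\alpha/L$ in place of $\alpha$. It has the same mass as $u$, and
\[
e(u_0^L,\Omega)=e(u_0,L\Omega),\qquad M(u^L(t);R)=M(u(t/L);L^{-1/2}R).
\]

\subsection{Choice of the scale}

\begin{lemma}\label{lem:scale}
Let $u_0\in\HH$, $\delta>0$ and $0<\vartheta<1$. For every sufficiently large $T$ there are $L\in[T^{\vartheta/3},T^\vartheta]$ and a dyadic $\Omega\ge1/\delta$ such that $u_0^L$ and $\alpha/L$ satisfy \eqref{hyp} for all $T_0\le LT$.
\end{lemma}

\begin{proof}
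Summing under the integral sign, we find $\sum_{j\ge0}e(u_0,2^j)\lesssim M(u_0)$. Let $j_0=\lfloor\frac\vartheta2\log_2T\rfloor$. There is an integer $j\in(j_0,2j_0]$ with
\[
j_0\,e(u_0,2^j)\le\sum_{i>j_0}e(u_0,2^i),
\]
and the right-hand side tends to zero as $T\to\infty$.

Let $\Omega$ be the least dyadic number with $\Omega\ge2^{16}\log T$, and put $L=2^j/\Omega$. For large $T$ we have $T^{\vartheta/3}\le L\le T^\vartheta$, and so $LT\le T^2\le\exp(2^{-15}\Omega)$. Since $\Omega\le C_\vartheta j_0$,
\[
\Omega\,e(u_0^L,\Omega)=\Omega\,e(u_0,2^j)\to0\qquad\text{as }T\to\infty .
\]
Finally $\alpha/L\to0$, and the integral in \eqref{hyp} equals $\int_{h_0\ge2^{j-1}}m|\widehat u_0|^2$, which also tends to zero.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Suppose that the conclusion fails. Then there is $M_1<M_*$ such that $M(u(t);R(t))\le M_1$ for $t$ close to $T_{\max}$. Let $\delta$ be given by Proposition \ref{prop:main} with $M_0=M(u_0)$. After moving the origin of time, we may assume that
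\[
M\Big(u(t);\delta^{-1}\sqrt{2(T_{\max}-t)}\Big)\le M_1\qquad\text{for }0\le t<T_{\max}.
\]
Apply Lemma \ref{lem:scale} with $\vartheta=1/2$, taking $T\ge T_{\max}$ so large that $LT_{\max}>1$. Put $T_0=LT_{\max}-1/2$.

For $t\le T_0$ we have $2(T_{\max}-t/L)\ge1/L$. Hence $u^L$ satisfies \eqref{hyp2} as well as \eqref{hyp}. By Proposition \ref{prop:main}, $u^L$ extends to the time $LT_{\max}+1/2$. This contradicts the maximality of $T_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
If $\mu=1$, then $M(u(t);R)\le M(u_0)<M_*$ for all $t$ and $R$. So $T_{\max}=\infty$ by Theorem \ref{thm:conc}. If $\mu=-1$, the condition \eqref{hyp2} is not required, and the same argument gives $T_{\max}=\infty$.

Next, let $0<\vartheta<1$ and let $T$ be large. Lemma \ref{lem:scale} and Proposition \ref{prop:main} with $T_0=LT$ yield
\[
\|u\|_{L^{p+1}([0,T]\times\R^d)}^{p+1}=\|u^L\|_{L^{p+1}([0,LT]\times\R^d)}^{p+1}\le1+T^{1+\vartheta}.
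\]
Negative times are covered by the symmetry $u(t)\mapsto\bar u(-t)$, and \eqref{growth} follows. Uniqueness, mass conservation and continuous dependence are part of the local theory of Section \ref{sec:not}.
\end{proof}

\end{document}
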